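\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\def\CC{\mathbb{C}}
\def\gg{\mathfrak{g}}
\def\dd{\mathfrak{d}}
\def\ll{\mathfrak{l}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\pp{\mathfrak{p}}
\def\aa{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\EE{\mathcal{E}}
\def\TT{\mathcal{T}}
\def\hS{\widehat S}
\def\lb{[\![}
\def\rb{]\!]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Equivariant Quantized Symmetric Algebras of Exceptional Type}
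\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gg$ be an exceptional complex simple Lie algebra. We determine all finite-dimensional $\gg$-modules whose completed symmetric algebra has a flat $U_h(\gg)$-equivariant deformation, with no assumption on the form of the relations. We show that in types $G_2$, $F_4$ and $E_8$ every such deformation is inner and every Poisson action has a moment map at a fixed point, and that each of these properties fails for all other simple Lie algebras. As a consequence, these are the only three types whose quantum group cannot act nontrivially on a graded deformation of a weighted polynomial ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the following problem, which Zwicknagl posed for arbitrary Lie bialgebras in \cite[Problem 1.1]{Z2}.

\begin{problem}\label{pr:main}
Let $\gg$ be a complex simple Lie algebra with Drinfeld--Jimbo quantization $U_h(\gg)$. For which finite-dimensional $\gg$-modules $V$ can the symmetric algebra of $V$ be deformed into a $U_h(\gg)$-module algebra, and what are the deformations?
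\end{problem}

Earlier work prescribes either the relations or the module. Berenstein and Zwicknagl \cite{BZ} attached to each $V$ a quadratic algebra, the braided symmetric algebra. Zwicknagl \cite{Z1} listed the simple modules for which it is flat, and in \cite{Z2} obtained almost all of them from Lie bialgebra structures on semidirect products. For exceptional $\gg$ both lists consist of the two $27$-dimensional modules of $E_6$. Such lists do not exclude deformations with other relations, and Donin \cite{Do1} indeed deformed $S(sl_n)$. He also proved that for $\gg\ne sl_n$ there is no equivariant two-parameter quantization of the Lie--Poisson bracket on $S(\gg)$ \cite{Do2}.

We allow all modules and all relations, and therefore work with the power series ring $A=\hS(V)=\prod_i S^iV$. An {\it equivariant deformation} of $A$ is a structure $A_h$ of $U_h(\gg)$-module algebra on $A[[h]]$, with continuous structure maps, which reduces modulo $h$ to the given product and action. A module is {\it symplectic} if it has a nondegenerate invariant skew form.

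\begin{maintheorem}\label{th:A}
Let $\gg$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and let $V$ be a finite-dimensional $\gg$-module. Then $\hS(V)$ has an equivariant deformation if and only if one of the following holds:

(i) $V$ contains the adjoint module;

(ii) $V$ is a direct sum of symplectic, trivial and minuscule modules.
\end{maintheorem}

For $G_2$, $F_4$ and $E_8$, condition (ii) says that every nontrivial simple module has even multiplicity in $V$. Thus the $7$-dimensional module $V_7$ of $G_2$ admits no deformation, while $V_7\oplus V_7$ and $V_7\oplus\gg$ do. Our proof of necessity uses only the semiclassical limit, so it applies equally to deformations of the polynomial ring $S(V)$. Sufficiency is asserted for the completion only.

In three of the five types we can also describe the deformations themselves. Let $U'\subset U_h(\gg)$ be Drinfeld's subalgebra (see Appendix 2). We call $A_h$ {\it inner} if there is a continuous algebra homomorphism $\psi:U'\to A_h$ with
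\begin{equation}\label{eq:inner}
y\cdot a=\psi(y_{(1)})\,a\,\psi(Sy_{(2)})\ ,\qquad y\in U',\ a\in A_h\ .
\end{equation}
Such a $\psi$ amounts to a linear map $\psi$ from $\gg$ to the maximal ideal of $A_h$ with $[\psi x,\psi x']=h\psi[x,x']$. So inner deformations come from ordinary deformations with a Hamiltonian action of the undeformed Lie algebra $\gg$.

\begin{maintheorem}\label{th:B}
For a complex simple Lie algebra $\gg$ the following are equivalent:

(a) $\gg$ is of type $G_2$, $F_4$ or $E_8$.

(b) For every $V$, every equivariant deformation of $\hS(V)$ is inner.

(c) For every $V$, and every Poisson bracket on $\hS(V)$ for which the action of the standard Lie bialgebra $\gg$ is Poisson, the action vector fields are $\hS(V)$-linear combinations of Hamiltonian vector fields.
\end{maintheorem}

Condition (c) is equivalent to the existence of a moment map (Lemma \ref{le:moment}). It holds here without any nondegeneracy assumption on the bracket.

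For polynomial rings we obtain the following. A deformation is {\it graded} if the product and the action preserve degrees, with $\deg h=0$.

\begin{corollary}\label{cor:graded}
Let $\gg$ be exceptional. A simple $\gg$-module occurs in some $V=\bigoplus_{d\ge1}V_d$ for which $S(V)$ has a graded equivariant deformation if and only if it is trivial or minuscule. Among all simple Lie algebras, $G_2$, $F_4$ and $E_8$ are the only ones for which every such $V$ is trivial.
\end{corollary}

The proofs study the map which assigns to each point its Drinfeld subalgebra, a Lagrangian subalgebra of the double $\gg\oplus\gg$ \cite{Dr2,Lu}. The view of this map as a moment map, in general discontinuous, is discussed in \cite{EL,We}. A finite Abelian subgroup which lies in no proper parabolic subgroup forces it to be a rational map to $\Aut(\gg)$. In a counterexample of least dimension, its polar divisor must avoid so many points that only very small modules remain. For $G_2$ we exclude these by the Poincar\'e--Hopf theorem, and triality reduces the other types to $G_2$.

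Several tools are taken from the literature. The description of quasi-Poisson brackets by Dirac structures is in \cite{BIS,MT}. Proposition \ref{pr:normal} adapts the Levi decomposition of Lie algebroids \cite{Zu}. Lemma \ref{le:rational} uses the going-down argument of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}. The construction of inner deformations is a quantum analog of the exponentiation of moment maps in \cite{AKM}, and the adjoint action was already used in \cite{Do1,Z2}.

Section \ref{se:dirac} passes to the semiclassical limit and states our main result on brackets, Theorem \ref{th:key}. Its proof occupies Sections \ref{se:poles}--\ref{se:triality}. Inner deformations are studied in Section \ref{se:inner}, and Section \ref{se:proofs} derives the results stated above. Two appendices contain a topological lemma and the facts about $U'$ which we use.

\section{Quasi-Poisson Brackets and Dirac Structures}\label{se:dirac}

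In this section we translate Problem \ref{pr:main} into geometry and establish a normal form. In Sections \ref{se:dirac}--\ref{se:triality} the ground field is any algebraically closed field $k$ of characteristic $0$. We fix a nonzero invariant form $(\cdot,\cdot)$ on the simple Lie algebra $\gg$, and let $G$ be the simply connected group of $\gg$. The maximal ideal of a power series ring $A$ is denoted by $\mm$.

\subsection{The semiclassical limit}

Let $A=\hS(V)$. Write $x_A$ for the vector field given by $x\in\gg$, and define $Jf\in\gg\otimes A$ by $(Jf,x)=x_Af$. A {\it quasi-Poisson bracket} (compare \cite{AKM}) is a $\gg$-invariant skew biderivation of $A$ such that
\begin{equation}\label{eq:qp}
\{f,\{f',f''\}\}+\{f',\{f'',f\}\}+\{f'',\{f,f'\}\}=([Jf,Jf'],Jf'')\ .
\end{equation}
Let $r\in\Lambda^2\gg$ be the skew part of the standard $r$-matrix and $r_A$ the bracket it induces on $A$. The bracket $r_A$ is compatible with every invariant bracket, and its Jacobiator is a nonzero multiple of the right side of \eqref{eq:qp}. The following is well known (see \cite[Proposition 2.2]{Do2} and its proof).

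\begin{lemma}\label{le:limit}
The semiclassical limit of an equivariant deformation is a Poisson bracket for which the action of $\gg$ is Poisson. Every such Poisson bracket has the form $c\{\cdot,\cdot\}+c'r_A$, where $\{\cdot,\cdot\}$ is quasi-Poisson and $c,c'$ are fixed nonzero constants.
\end{lemma}

Put $X_f=\{f,\cdot\}$, and write $\{\cdot,\cdot\}=\sum_{i\ge0}\{\cdot,\cdot\}_i$ with $\{V,V\}_i\subset S^iV$. If the constant term $\{\cdot,\cdot\}_0$ vanishes, then $[\cdot,\cdot]=\{\cdot,\cdot\}_1$ is a Lie bracket on $V$.

\begin{definition}
(a) A quasi-Poisson bracket is Hamiltonian if every $x_A$ lies in $\sum_fA\,X_f$.

(b) It is reduced if its constant term vanishes and $\gg V$ lies in a nilpotent ideal of the Lie algebra $V$.
\end{definition}

Since $r_A(f,\cdot)\in\sum_x\mm\,x_A$, Nakayama's lemma shows that in (a) we may equally use the associated Poisson bracket.

\begin{lemma}\label{le:redham}
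If a reduced bracket on $\hS(V)$ is Hamiltonian, then $\gg V=0$.
\end{lemma}

\begin{proof}
Taking linear parts, we see that $x\in\gg$ acts on $V$ as $\ad v_x$ for some $v_x\in V$. By complete reducibility we may take $x\mapsto v_x$ equivariant. Then $v_x\in\gg V$, so every $x$ acts nilpotently. Hence the action is trivial.
\end{proof}

Everything in this paper rests on the next result.

\begin{theorem}\label{th:key}
Let $\gg$ be exceptional. If $\hS(V)$ has a reduced quasi-Poisson bracket, then every simple submodule of $V$ is trivial or minuscule.
\end{theorem}

\subsection{Dirac structures}

Let $\dd=\gg\oplus\gg$, with the form $\langle(x,y),(x',y')\rangle=\frac12((x,x')-(y,y'))$. Put $x^\pm=(x,\pm x)$. The subspaces $\gg^\pm$ are Lagrangian, and
$$\langle x^+,y^-\rangle=(x,y)\ ,\quad [x^+,y^\pm]=[x,y]^\pm\ ,\quad [x^-,y^-]=[x,y]^+\ .$$
Let $A=k[[y_1,\dots,y_n]]$, with modules $\TT$ of vector fields and $\Omega$ of one-forms. The module $\EE=\TT\oplus\Omega\oplus(\dd\otimes A)$ is a Courant algebroid. Its anchor $\rho$ is the projection to $\TT$, and its form and bracket are
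\begin{align*}
\langle v+\eta+u,v'+\eta'+u'\rangle&=\eta(v')+\eta'(v)+\langle u,u'\rangle\ ,\\
\lb v+\eta+u,v'+\eta'+u'\rb&=[v,v']+\big(L_v\eta'-\iota_{v'}d\eta+\langle du,u'\rangle\big)\\
&\qquad+\big([u,u']+v(u')-v'(u)\big)\ .
\end{align*}
A {\it Dirac structure} is a direct summand $L=L^\perp$ of $\EE$ which is closed under the bracket. It is then a Lie algebra, and $\lb s,fs'\rb=f\lb s,s'\rb+(\rho(s)f)s'$. We write $L(0)=L/\mm L$.

\begin{lemma}\label{le:dict}
For a quasi-Poisson bracket on $A=\hS(V)$, the elements
$$\sigma_x=x_A+x^+\ ,\qquad \tau_f=X_f+df-(Jf)^-$$
span a Dirac structure. Conversely, a Dirac structure which contains all $\sigma_x$, and whose anchor vanishes at the origin, arises in this way from a quasi-Poisson bracket without constant term.
\end{lemma}

\begin{proof}
For any invariant skew biderivation these elements span a Lagrangian summand. One computes $\lb\sigma_x,\sigma_y\rb=\sigma_{[x,y]}$, $\lb\sigma_x,\tau_f\rb=\tau_{x_Af}$ and
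\begin{equation}\label{eq:tau}
\lb\tau_f,\tau_{f'}\rb=\tau_{\{f,f'\}}+\big([X_f,X_{f'}]-X_{\{f,f'\}}\big)+[Jf,Jf']^+\ .
\end{equation}
So the summand is closed under the bracket exactly when \eqref{eq:qp} holds.

In the converse, $L(0)=\Omega(0)\oplus\gg^+$, so $L$ is complementary to $\TT\oplus(\gg^-\otimes A)$. Thus $L$ contains a unique element $\tau_f=X_f+df+c_f^-$ for each $f$. Isotropy shows that $c_f=-Jf$ and that $X_ff'$ is skew. Uniqueness gives $\lb\sigma_x,\tau_f\rb=\tau_{x_Af}$, which is the invariance of the bracket.
\end{proof}

A {\it gauge transformation} is a composite, possibly infinite and convergent, of automorphisms of $\EE$ of three kinds:
\begin{enumerate}
\item those induced by $(\gamma,1)\in\Aut(\dd)$, where $\gamma\in\Aut(\gg)$;
\item $\exp\lb b,\cdot\rb$, where $b\in\dd\otimes\mm$;
\item $s\mapsto s+\iota_{\rho(s)}\omega$, where $\omega$ is a closed two-form.
\end{enumerate}
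All of them are $A$-linear and preserve the anchor, the form and the bracket.

\subsection{Drinfeld subalgebras}

The {\it Drinfeld subalgebra} of $L$ at the origin is
$$\ll_0=\{u\in\dd:\ \eta+u\in L(0)\text{ for some }\eta\in\Omega(0)\}\ .$$
It is Lagrangian, being the reduction of $L(0)$ by the isotropic subspace $\Omega(0)$. The formula for the bracket shows that it is a subalgebra.

For a prime ideal $\pp$ of $A$, let $k_\pp$ be an algebraic closure of its residue field. Taylor expansion at $\pp$ is the injective homomorphism
$$t_\pp:A\to k_\pp[[y_1,\dots,y_n]]\ ,\qquad f\mapsto\sum_{\bf i}(\partial^{\bf i}f\bmod\pp)\,y^{\bf i}/{\bf i}!\ .$$
It commutes with partial derivatives, so it carries $L$ to a Dirac structure $L^\pp$. Let $\ll_\pp$ be the Drinfeld subalgebra of $L^\pp$ at the origin; it is computed from the fibre of $L$ at $\pp$. For the zero ideal we get the {\it generic} Drinfeld subalgebra $\ll_K\subset\dd\otimes K$, defined over the fraction field $K$ of $A$.

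A Lagrangian subalgebra is a {\it graph} if it equals $\{(\Phi x,x):x\in\gg\}$ for an automorphism $\Phi$. Equivalently, it meets $\gg\oplus0$ trivially.

\begin{lemma}\label{le:moment}
Suppose that $\ll_0$ is a graph. The following conditions are equivalent, and we call $L$ Hamiltonian if they hold.

(a) The kernel of $\rho:L\to\TT$ maps onto $\ll_0$.

(b) $\ll_K$ is the graph of some $\Phi\in\Aut(\gg)(A)$.

If $L$ comes from a quasi-Poisson bracket, then $\ll_0=\gg^+$, and $L$ is Hamiltonian if and only if the bracket is.
\end{lemma}

\begin{proof}
Assume (a) and lift a basis of $\ll_0$ to the kernel. The $\dd$-components of the lifts are a basis of $\ll_K$. Their two projections are bases of $\gg\otimes A$, since they are bases modulo $\mm$. This gives (b).

Assume (b). Since $\Phi=\Phi(0)\exp(\ad b)$ with $b\in\gg\otimes\mm$, after a gauge transformation $\ll_K=\gg^+\otimes K$. For $x\in\gg$ choose $\eta+x^+\in L\otimes K$. Its bracket with any $v+\eta'+u\in L$ has zero anchor, so $[u,x^+]\in\ll_K$. As $\gg^+$ is its own normalizer, $u\in\gg^+\otimes A$. Hence $\gg^+\subset L^\perp=L$, which gives (a).

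For a quasi-Poisson bracket, $\sigma_x(0)=x^+$ and $(Jf)(0)=0$. So $\ll_0=\gg^+$, and (a) says that $x_A\in\sum A\,X_f+\sum\mm\,y_A$ for all $x$. Now apply Nakayama's lemma.
\end{proof}

Up to normalization, $\Phi$ is the group-valued moment map of \cite{AKM}.

\subsection{Transversals and the normal form}

Let $N=\{y_1=\dots=y_c=0\}$ be transversal to the image of the anchor at the origin. Restricting to $N$ those elements of $L$ whose anchor is tangent to $N$ gives a Dirac structure $L_N$ on $N$, and this restriction may be performed in stages (see e.g. \cite{BBLM}). The Drinfeld subalgebra at the origin is unchanged. If $N$ is complementary to the image of the anchor, then the anchor of $L_N$ vanishes at the origin.

\begin{lemma}\label{le:transversal}
If $L_N$ is Hamiltonian, then so is $L$.
\end{lemma}

\begin{proof}
We may assume $c=1$. Choose $s\in L$ with $\rho(s)y_1=1$, and change the other coordinates so that $\rho(s)=\partial_1$. Let $s_1\in L$ have anchor vanishing along $N$. The linear differential equation $\lb s,s'\rb=0$ has a solution $s'\in L$ with $s'\equiv s_1$ modulo $y_1$. The vector field $\rho(s')$ commutes with $\partial_1$ and vanishes along $N$, so it is zero. Thus condition (a) of Lemma \ref{le:moment} passes from $L_N$ to $L$.
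\end{proof}

\begin{proposition}\label{pr:normal}
Suppose that $\ll_0$ is a graph and that the anchor of $L$ vanishes at the origin. Then, after a change of coordinates and a gauge transformation, $L$ is the Dirac structure of a reduced quasi-Poisson bracket.
\end{proposition}

\begin{proof}
We may assume $\ll_0=\gg^+$. The $\mm^iL$ are Lie ideals of finite codimension, and $L(0)$ is an extension of $\gg$ by the ideal $\nn=\Omega(0)$. Choose a Levi subalgebra of $L(0)$, and in it the simple ideal which maps onto $\gg$. This copy of $\gg$ commutes with a Levi subalgebra of $\nn$. Hence $[\gg,\nn]$ lies in the nilpotent ideal $[L(0),{\rm rad}\,L(0)]\subset\nn$.

Applying Levi's theorem successively to the algebras $L/\mm^iL$, we lift this copy to a homomorphism $\gg\to L$, $x\mapsto v_x+\eta_x+u_x$. By complete reducibility we can choose coordinates with $A=\hS(V)$ and $v_x=x_A$. We now remove the other terms.

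Suppose that $u_x\equiv x^++c_x$ modulo $\mm^{i+1}$, where $c_x\in\dd\otimes S^iV$ and $i\ge1$. Then $c$ is a cocycle, so $c_x=[x^+,b]+x_Ab$ for some $b\in\dd\otimes S^iV$. The transformation $\exp\lb b,\cdot\rb$ removes $c$. In the limit we get $u_x=x^+$.

Now $x\mapsto d\eta_x$ is a cocycle with values in closed two-forms, and hence a coboundary. A transformation of the third kind therefore makes $\eta_x=df_x$ with $f_x\in\mm$. Then $f_{[x,y]}=x_Af_y$, so the element $b\in\gg^-\otimes\mm$ defined by $\langle b,x^+\rangle=-f_x$ is invariant. It follows that $\exp\lb b,\cdot\rb$ sends $x_A+df_x+x^+$ to $\sigma_x$.

By Lemma \ref{le:dict}, $L$ now comes from a quasi-Poisson bracket. By \eqref{eq:tau}, the map $v\mapsto\tau_v(0)$ is an equivariant isomorphism of Lie algebras $V\to\nn$. So the bracket is reduced.
\end{proof}

\section{The Poles of the Drinfeld Map}\label{se:poles}

The goal of this section is to bound a smallest counterexample to Theorem \ref{th:key}.

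\begin{proposition}\label{pr:poles}
Let $\gg$ be of type $G_2$ or $F_4$. Suppose that $\gg V\ne0$, that $\hS(V)$ has a reduced bracket, and that $\dim V$ is least with these properties, over all fields $k$. Then
$$\dim V^\Gamma\le\dim V^G+1$$
for every reductive subgroup $\Gamma\subset G$, connected or not, with $\gg^\Gamma=0$.
\end{proposition}

\begin{proof}
We begin with two lemmas.

\begin{lemma}\label{le:graph}
If $\Gamma$ is reductive and $\gg^\Gamma=0$, then every Lagrangian subalgebra $\ll$ which is stable under the diagonal action of $\Gamma$ is a graph.
\end{lemma}

\begin{proof}
Suppose $\aa=\ll\cap(\gg\oplus0)$ is nonzero. It is an ideal of the first projection $\bb$ of $\ll$, and $\bb=\aa^\perp$ in $\gg$. The Killing form of $\gg$ vanishes on $\aa$, so $\aa$ is solvable. Hence $[\bb,\aa]\subset[\bb,{\rm rad}\,\bb]$ consists of nilpotent elements. If $[\bb,\aa]=0$, then $(\aa,[\bb,\gg])=0$, and $\bb$ is a proper nonzero ideal of $\gg$, which is absurd.

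Thus $\Gamma$ normalizes a nontrivial connected unipotent subgroup. By the Borel--Tits theorem \cite{BT} it lies in a proper parabolic subgroup. Being reductive, it lies in a Levi subgroup of the latter, so $\gg^\Gamma\ne0$.
\end{proof}

The group $G$ is adjoint, and $-1$ lies in its Weyl group. Let $T$ be a maximal torus, and let $\theta$ be a lift of $-1$. The $2$-torsion subgroup $T[2]$ contains $\theta^2$, and together with $\theta$ it generates a finite Abelian group $\Gamma_0$. No root is twice a weight, so $\gg^{T[2]}$ is the Cartan subalgebra and $\gg^{\Gamma_0}=0$.

\begin{lemma}\label{le:rational}
The generic Drinfeld subalgebra of any quasi-Poisson bracket on $\hS(V)$ is a graph.
\end{lemma}

\begin{proof}
The Lagrangian subalgebras which are not graphs form a closed subvariety $Y$ of a Grassmannian. By Lemma \ref{le:graph}, $\Gamma_0$ has no fixed point in $Y$. Take a basis of $V$ consisting of eigenvectors of $\Gamma_0$, and order the monomials by degree and then lexicographically. Taking lowest monomials defines a $\Gamma_0$-invariant valuation of $K$ with residue field $k$. The subalgebra $\ll_K$ is stable under the simultaneous action of $\Gamma_0$ on $\dd$ and $K$. If it were a point of $Y(K)$, it would specialize along this valuation to a fixed point in $Y(k)$.
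\end{proof}

Let $L$ be the Dirac structure of the given bracket, and let $\ll_K$ be the graph of $\Phi$. By Lemmas \ref{le:redham} and \ref{le:moment}, $\Phi\notin\Aut(\gg)(A)$. Since $\Phi$ is orthogonal, one of its matrix entries is not in $A$. The ring $A$ is factorial; let $f\in\mm$ be the denominator of this entry in lowest terms. The entry does not lie in $A_\pp$ for any prime $\pp$ containing $f$.

Suppose that $\dim V^\Gamma\ge\dim V^G+2$. By the principal ideal theorem, $f$ vanishes at some point $\pp$ of the $\Gamma$-fixed locus of ${\rm Spec}\,A$ which is not in the $G$-fixed locus. The subalgebra $\ll_\pp$ is $\Gamma$-stable, so it is a graph. Some $x_A$ is nonzero at $\pp$, so the anchor of $L^\pp$ is nonzero at the origin.

Restrict $L^\pp$ to a transversal complementary to the image of the anchor, and apply Proposition \ref{pr:normal}. We get a reduced bracket in fewer than $\dim V$ variables. By minimality the action is trivial there, so this bracket is Hamiltonian. By Lemma \ref{le:transversal}, $L^\pp$ is Hamiltonian. Its generic Drinfeld subalgebra is the graph of $t_\pp(\Phi)$, so the entries of $t_\pp(\Phi)$ are power series.

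By the Jacobian criterion for power series rings, $t_\pp$ maps a regular system of parameters of $A_\pp$ to part of a regular system of parameters. Hence $A_\pp\to k_\pp[[y_1,\dots,y_n]]$ is faithfully flat \cite[\S30 and Theorem 23.1]{Ma}. Therefore the entries of $\Phi$ lie in $A_\pp$. This contradiction proves the proposition.
\end{proof}

\section{Reduced Brackets in Type $G_2$}\label{se:G2}

This section is given over to the central case of Theorem \ref{th:key}.

\begin{theorem}\label{th:G2}
Let $\gg$ be of type $G_2$. If $\hS(V)$ has a reduced bracket, then $\gg V=0$.
\end{theorem}

For the proof, let $V$ be a counterexample of least dimension over all $k$.

\subsection{The linear term}

A simple module other than $k$, $V_7$ and $\gg$ has twice each short root among its weights. These six weights are trivial on $T[2]$, and $\theta$ exchanges them in pairs. So the module has at least three independent $\Gamma_0$-invariants. Moreover, $V_7$ has an $SL_3$-invariant vector, and $\gg^{SL_3}=0$. Proposition \ref{pr:poles} thus gives
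$$V=V^G\oplus(\gg\otimes M)\oplus W\ ,\qquad W=0\ \text{ or }\ W=V_7\ ,$$
for some vector space $M$. Writing simple modules by their dimensions, we have
$$S^2V_7=1+27\ ,\quad\Lambda^2V_7=7+14\ ,\quad\gg\otimes V_7=7+27+64\ ,$$
$$\gg\otimes\gg=1+14+27+77+77'\ .$$
So for $x,y\in\gg$, $a,a'\in M$ and $q,q'\in W$ the Lie bracket of $V$ has the form
\begin{gather*}
[x\otimes a,y\otimes a']\equiv[x,y]\otimes aa'\pmod{V^G}\ ,\\
[x\otimes a,q]=\chi(a)\,xq\ ,\qquad[q,q']=\varepsilon\,q\times q'+\kappa(q,q')\otimes c\ .
\end{gather*}
Here $aa'$ is a commutative product on $M$, $\chi\in M^*$, $\varepsilon\in k$, $c\in M$, $\times$ is the cross product, and $(\kappa(q,q'),x)=(xq,q')$. We put $c=0$ if $W=0$. The elements of $\gg V$ are $\ad$-nilpotent, which forces $\chi=0$ and then $\varepsilon=0$.

\subsection{The Jacobi identity at a point}

For $\xi\in V^*$ and $x,y\in V$ put
$$b(x,y)=\{x,y\}_2(\xi)\in k\ ,\qquad x\circ y=(d\{x,y\}_2)(\xi)\in V\ .$$
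From now on $Jx\in\gg$ denotes the value of $Jx$ at $\xi$. Invariance of the bracket gives
\begin{equation}\label{eq:inv}
\xi(g(x\circ y))=b(gx,y)+b(x,gy)\qquad(g\in\gg)\ .
\end{equation}
We say that $x$ {\it stabilizes} $\xi$ if $\xi([x,V])=0$. Let $x,y,z$ stabilize $\xi$ and commute with each other in $V$. Then the differential at $\xi$ of the quadratic part of \eqref{eq:qp}, and the value at $\xi$ of its cubic part, read
\begin{gather}
[x,y\circ z]+[y,z\circ x]+[z,x\circ y]=0\ ,\label{eq:J2}\\
b(x,y\circ z)+b(y,z\circ x)+b(z,x\circ y)=(Jx,[Jy,Jz])\ .\label{eq:J3}
\end{gather}
Indeed, the terms $\{x,[y,z]\}_i$ vanish. For any polynomial $C$ we have $\{x,C\}_1(\xi)=\xi([x,dC(\xi)])=0$, and for quadratic $C$ we have $(d\{x,C\}_1)(\xi)=[x,dC(\xi)]$.

\begin{lemma}
$M\ne0$.
\end{lemma}

\begin{proof}
Otherwise $W=V_7$ and $[W,W]=0$. Take $x,y,z\in W$ and a non-isotropic $\xi\in W^*\subset V^*$. The module $S^2W$ has no simple summand in common with $\Lambda^2W$ or $W$. Hence $b(W,V)=0$, and $(d\{y,z\}_3)(\xi)\in W$. So the cubic part of the left side of \eqref{eq:qp} vanishes at $\xi$. On the other hand, $J(W)$ is the orthogonal complement of the stabilizer $sl_3$ of $\xi$ in $\gg$. The form $([\cdot,\cdot],\cdot)$ is nonzero on it, because three short roots add up to zero. This contradicts \eqref{eq:qp}.
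\end{proof}

\subsection{A subspace closed under the quadratic term}

The annihilator $M_0=\{a\in M:Ma=0\}$ is nonzero. Indeed, the last term of the lower central series of the nilradical of $V$ which contains a copy $\gg\otimes a$ of $\gg$ provides an element $a$ of it.

Let $\alpha$ be the short simple root, $\mu$ the long simple root and $\beta=3\alpha+2\mu$ the highest root, so that $(\alpha,\beta)=0$. We call the eigenvalue of the coroot $\beta^\vee$ the {\it level}, and indicate it by a superscript. The levels in $V$ lie between $-2$ and $2$, and $V^{\pm2}=\gg_{\pm\beta}\otimes M$. The weights of level one are
$$\mu\ ,\qquad\mu+\alpha\ ,\qquad\nu=\mu+2\alpha\ ,\qquad\lambda=\mu+3\alpha\ ,$$
and $\lambda+\mu=\beta$. Define
$$\begin{array}{lll}
I=(\gg\otimes M_0)\oplus W\ ,& U=V^{-2}&\text{if }c=0\ ,\\[2pt]
I=\gg\otimes M_0\ ,& U=V^{-2}\oplus W^{-1}&\text{if }c\ne0\ .
\end{array}$$
In both cases $[I,\gg V]\subset V^G$, $[I^1,I^1]=0$, $[U,I^1]=0$ and $[U,V^1]\subset\gg\otimes M$.

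\begin{lemma}\label{le:closed}
Let $\xi$ vanish on $V^i$ for all $i\ne1$. If $x,y\in I^1$ stabilize $\xi$, then $x\circ y\in I^1$.
\end{lemma}

\begin{proof}
Clearly $x\circ y\in V^1$. Every $u\in U$ stabilizes $\xi$, because $V^3=0$ and $[W,V^2]=0$. Apply \eqref{eq:J2} to $x,y,u$. The elements $y\circ u$ and $u\circ x$ have only components of negative level, so they lie in $\gg V$. Hence $[u,x\circ y]\in V^G\cap(\gg\otimes M)=0$.

It remains to see that an element $v+q\in(\gg^1\otimes M)\oplus W^1$ which commutes with $U$ lies in $I^1$. A root vector of $-\beta$ maps $\gg^1$ injectively to $\gg^{-1}$, so $[V^{-2},v]=0$ gives $v\in\gg^1\otimes M_0$. If $c\ne0$, then $\kappa(q,q')=0$ for all $q'\in W^{-1}$. Since $(\kappa(q,q'),\beta^\vee)=(q,q')$, this gives $q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:G2}}

Let $E,H,F$ be an $sl_2$-triple for $\alpha$, let $n_\alpha\in G$ be the usual lift of the reflection in $\alpha$, and put $w=n_\alpha\,\beta^\vee(\sqrt{-1})$. Then $w^2=1$ on $V^1$, and $w$ exchanges the weights $\lambda,\mu$, and also $\nu,\mu+\alpha$. After rescaling $E$ and $F$ we may assume that $w$ exchanges them.

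Fix a projection $V(\lambda)\to I(\lambda)$ of weight spaces. With its help, extend each $\xi\in I(\lambda)^*$ to a $w$-invariant functional on $V$ which vanishes on all weight spaces other than $V(\lambda)$ and $V(\mu)$. Then $b$ is $w$-invariant and $\circ$ is $w$-equivariant.

The skew form $(a,a')\mapsto b(a-wa,a'-wa')$ on $I(\lambda)\ne0$ depends quadratically on $\xi$. By Lemma \ref{le:euler} we can choose $\xi$, and $a$ in the kernel of this form, with $\xi(a)=1$. Put $m=a-wa$. Since $m$ is also $b$-orthogonal to all $w$-invariant vectors,
\begin{equation}\label{eq:m}
b(m,I(\lambda)+I(\mu))=0\ .
\end{equation}
On $I(\nu)$ define
$$R(p,p')=b(p,wp')\ ,\qquad\ell(p)=\xi(Ep)\ .$$
The form $R$ is skew, and $\ell(Fa)=\xi(Ha)=3$.

Let $p\in I(\nu)$. For $x\in I$ we have $[x,V]\subset V^G+[x,V^G]$. So $p$ and $wp$ stabilize $\xi$ because of their weights, and $m$ stabilizes $\xi$ because $wm=-m$. Lemma \ref{le:closed} and a comparison of weights give
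$$p\circ wp\in I(\lambda)+I(\mu)\ ,\qquad m\circ p\in I(\nu)\ .$$
Moreover $wp\circ m=w(m\circ p)$. By \eqref{eq:m}, the left side of \eqref{eq:J3} for the triple $m,p,wp$ is therefore $2R(p,m\circ p)$.

Since $\nu-\mu=2\alpha$ is not a root, we have $Jp=\ell(p)F/(E,F)$ and $J(wp)=\ell(p)E/(E,F)$. Also $(Jm,H)=\xi(Hm)=6$. Thus \eqref{eq:J3} becomes
\begin{equation}\label{eq:R}
R(p,m\circ p)=-\frac{3\,\ell(p)^2}{(E,F)^2}\qquad\text{for all }p\in I(\nu)\ .
\end{equation}
In particular $\ell$ vanishes on the kernel of $R$, so $\ell=R(p_0,\cdot)$ for some $p_0\in I(\nu)$. As $R$ is skew, $\ell(p_0)=0$. Then \eqref{eq:R} gives $\ell(m\circ p_0)=0$.

On the other hand $Em=-wFa$. By \eqref{eq:inv} and \eqref{eq:m},
$$\ell(m\circ p_0)=b(Em,p_0)+b(m,Ep_0)=b(p_0,wFa)=\ell(Fa)=3\ .$$
This contradiction completes the proof of Theorem \ref{th:G2}.\qed

\section{Triality and the Remaining Exceptional Types}\label{se:triality}

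We now finish the proof of Theorem \ref{th:key}. Consider the standard chain
$$Spin_8\subset F_4\subset E_6\subset E_7\subset E_8\ .$$
Here $F_4$ is the automorphism group of the Albert algebra, and $Spin_8$ fixes the three diagonal idempotents (see \cite{SV}). In each group of the chain, $Spin_8$ corresponds to a root subsystem of type $D_4$. The cyclic permutation of rows and columns is an element $\zeta\in F_4$ of order $3$. It acts on $so_8$ as a triality diagram automorphism, with fixed subalgebra $\gg_2$ of type $G_2$. Let $Z$ be the centre of $Spin_8$, and let $\Sigma=Z\rtimes\langle\zeta\rangle$.

\begin{proposition}\label{pr:triality}
Let $\gg$ be of type $F_4$, $E_6$, $E_7$ or $E_8$. If $\hS(V)$ has a reduced bracket, then no root of $so_8$ is a weight of the restriction of $V$ to $so_8$.
\end{proposition}

\begin{proof}
Restriction to the fixed locus maps $A^\Sigma$ onto $\hS(V^\Sigma)$. Along this locus the differential of $f\in A^\Sigma$ is $\Sigma$-invariant. So it depends only on the restriction of $f$, and $Jf$ takes values in $\gg^\Sigma$. Hence the bracket of $A^\Sigma$ descends to a bracket on $\hS(V^\Sigma)$ which satisfies \eqref{eq:qp} for the reductive Lie algebra $\gg^\Sigma$.

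A root of $\gg$ which is trivial on $Z$ projects orthogonally to the root lattice of $D_4$. Comparing lengths, it belongs to $D_4$ or is orthogonal to $D_4$. So $so_8$ is an ideal of $\gg^Z$, and $\gg^\Sigma=\gg_2\oplus\cc$ is an orthogonal sum of ideals. The right side of \eqref{eq:qp} splits accordingly. We cancel the part belonging to $\cc$ by adding suitable multiples of the standard $r$-matrix brackets of the simple ideals of $\cc$. This changes only the quadratic term, and produces a quasi-Poisson bracket for $\gg_2$. It is reduced, because $V^\Sigma$ is a Lie subalgebra of $V$ and $\gg_2V^\Sigma\subset\gg V$. By Theorem \ref{th:G2}, $\gg_2V^\Sigma=0$.

Choose a Cartan subalgebra and simple roots of $so_8$ which are preserved by $\zeta$. Suppose that $0\ne v\in V$ has as its weight a simple root which is moved by $\zeta$. Then $v+\zeta v+\zeta^2v$ is nonzero, lies in $V^\Sigma$, and has a nonzero weight for $\gg_2$. This is impossible. Since all roots of $so_8$ are conjugate, the proposition follows.
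\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
Type $G_2$ is Theorem \ref{th:G2}. In type $F_4$ take a counterexample of least dimension. By Proposition \ref{pr:triality} no long root is a weight, so each nontrivial simple summand has dimension $26$. That module has a two-dimensional space of $Spin_8$-invariants, while $\gg^{Spin_8}=0$. This contradicts Proposition \ref{pr:poles}.

In types $E_6$, $E_7$, $E_8$, normalize the roots to have square length $2$. Suppose $V$ has a summand which is neither trivial nor minuscule. Among the weights $\phi$ of $V$ with $(\phi,\gamma)\ge2$ for some root $\gamma$, choose one of least length. Then $\varpi=\phi-\gamma$ is a shorter weight, so it is zero or conjugate to a minuscule weight, and $(\varpi,\gamma)\in\{0,1\}$.

If $(\varpi,\gamma)=1$, write $\gamma=\gamma'+\gamma''$ as a sum of two roots, ordered so that $(\varpi,\gamma')=1$ and $(\varpi,\gamma'')=0$. Then $\phi-\gamma'=\varpi+\gamma''$ is a shorter weight which pairs to $2$ with $\gamma''$, contrary to our choice. So $(\varpi,\gamma)=0$.

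The roots orthogonal to $\varpi$ form a system of type $D_5$, $E_6$, $E_7$ or $E_8$. It contains a subsystem of type $D_4$ through $\gamma$, to which $\phi$ restricts as a root. All subsystems of type $D_4$ are conjugate under the Weyl group, so this contradicts Proposition \ref{pr:triality}.
\end{proof}

The groups $G_2$, $F_4$ and $E_8$ have no minuscule modules. Hence Lemma \ref{le:transversal}, Proposition \ref{pr:normal} and Theorem \ref{th:key} yield the following.

\begin{corollary}\label{cor:ham}
In types $G_2$, $F_4$ and $E_8$, every Dirac structure for which $\ll_0$ is a graph is Hamiltonian. In particular, every quasi-Poisson bracket on $\hS(V)$ is Hamiltonian.
\end{corollary}

\section{Inner Deformations}\label{se:inner}

In this section $k=\CC$ and $\gg$ is any simple Lie algebra. We use the augmentation ideal $U'_+$ and the map $j:\gg\to U'_+$ from Appendix 2. Braces now denote the Poisson bracket induced by $h^{-1}[\cdot,\cdot]$.

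\subsection{Construction}

Let $A_h$ be a deformation of the algebra $A$, and let $\psi:U'\to A_h$ be a continuous homomorphism. Formula \eqref{eq:inner} makes $A_h$ a $U'$-module algebra. Since $A$ is commutative, $U'_+$ maps $A_h$ into $hA_h$. Hence $h^{-1}U'_+$ acts, and $A_h$ becomes a $U_h(\gg)$-module algebra. Modulo $h$, the element $x\in\gg$ acts by the vector field
\begin{equation}\label{eq:field}
\psi(Sy_{(2)})\,\{\psi(y_{(1)}),\cdot\}\ ,\qquad y=jx\ .
\end{equation}
If the fields $\{\psi(jx),\cdot\}$ vanish at the origin, then so do the fields \eqref{eq:field}, and they have the same linear parts. The action can then be linearized, by complete reducibility.

\begin{proposition}\label{pr:exist}
If $V$ contains $\gg$, or is the sum of a symplectic and a trivial module, then $\hS(V)$ has an inner equivariant deformation.
\end{proposition}

\begin{proof}
If $V=\gg\oplus V''$, let $A_h$ be the completed enveloping algebra of $\gg\ltimes V''$, with relations $vv'-v'v=h[v,v']$, and put $\psi(jx)=x$. In the second case take the Moyal product, with the trivial summand central, and let $\psi(jx)$ be the quadratic Hamiltonian of $x$. In both cases $\{\psi(jx),\cdot\}=x_A$.
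\end{proof}

\subsection{A criterion}

\begin{theorem}\label{th:inner}
An equivariant deformation $A_h$ of $\hS(V)$ is inner if and only if its semiclassical limit is Hamiltonian.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:field}. Assume that the limit is Hamiltonian. Let $B=A_h\widehat\otimes U'$ be the completed smash product, in which $ya=(y_{(1)}\cdot a)y_{(2)}$. It is commutative modulo $h$. The coaction $\Delta_B=1\otimes\Delta:B\to B\widehat\otimes U'$ is an algebra homomorphism, and its coinvariants are $A_h$. We will construct a colinear homomorphism $s:U'\to B$ whose image commutes with $A_h$.

{\it Step 1: a filtration.} Write $V=V_s\oplus V'$ as a module, where $V'$ is the kernel of the constant term of the bracket. The Jacobi identity at the origin shows that the linear part of $\{V',V'\}$ lies in $V'$. Lift $V$ to $A_h$. Give weight $1$ to $V_s$, weight $2$ to $V'$ and $j(\gg)$, and weight $3$ to $h$. Checking on generators, we see that $h^{-1}[\cdot,\cdot]$ lowers the resulting decreasing filtration by at most $2$. So $\gr B=S(V)\otimes S(j\gg)[h]$ has a Poisson bracket of weight $-2$. The subalgebra $S(V)$ is closed under it, and $\{jx,v\}=xv$.

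As a Poisson algebra with $\gg$-action, $S(V)$ is the tensor product of the symplectic algebra $S(V_s)$ and its centralizer. The latter is isomorphic to $S(V')$ with the linear bracket: subtract from each $v\in V'$ the element of $S^2V_s$ which has the same brackets with $V_s$. Taking constant and linear terms in an identity $x_A=\sum a_i\{v_i,\cdot\}$, we see that $\sum a_i(0)v_i\in V'$ and that $x$ acts on $V'$ by bracketing with this element. Hence there is a linear map $\psi_0:\gg\to S^2V_s\oplus V'$ with $\{\psi_0x,v\}=xv$ in $\gr B$. Choose it equivariant; it is then a Lie homomorphism.

Now $s_0x=jx-\psi_0x$ defines a Lie homomorphism $\gg\to\gr^2B$ whose image Poisson commutes with $S(V)$. Repeated use of Levi's theorem lifts it to a continuous algebra homomorphism $s:U'\to B$, with $s(jx)$ of leading term $s_0x$.

{\it Step 2: colinearity.} Put $D=\Delta_Bs-(s\otimes1)\Delta$. The elements $D(jx)$ have weight at least $3$. Suppose they have weight at least $i\ge3$, and let $D_i(x)$ be the component of weight $i$. Since $D$ is a difference of homomorphisms, $D_i$ is a Lie algebra cocycle for the action given by $s_0x\otimes1+1\otimes jx$. Coassociativity gives
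$$(\Delta_B\otimes1)D-(1\otimes\Delta)D+(D\otimes1)\Delta=0\ .$$
So each $D_i(x)$ is a $1$-cocycle in the cobar complex of the $\gr U'$-comodule $\gr B$. This comodule is cofree, so $D_i(x)$ lies in the image of the equivariant map $\delta b=\Delta_Bb-b\otimes1$.

By Whitehead's lemma, $D_i(x)=x\cdot\delta b$ for some $b\in\gr^iB$. Lift $b$ to $B$ and compose $s$ with $\exp(h^{-1}\ad b)$. In weight $i$ this changes $s(jx)$ by $-x\cdot b$, and so removes $D_i$. In the limit, $s$ is colinear.

{\it Step 3: conclusion.} For $a\in A_h$ the element $y\triangleright a=s(y_{(1)})\,a\,s(Sy_{(2)})$ is coinvariant, so it lies in $A_h$. The operators $h^{-1}(jx)\triangleright$ form a representation of $\gg$ on $A_h$. They raise the filtration, because $s_0x$ commutes with $S(V)$. Since $\gg=[\gg,\gg]$, they vanish. Thus $s(U')$ commutes with $A_h$.

The elements $\psi(y)=y_{(1)}s(Sy_{(2)})$ are coinvariant as well. For $y,z\in U'$ and $a\in A_h$ we obtain
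$$\psi(yz)=y_{(1)}\psi(z)s(Sy_{(2)})=\psi(y)\psi(z)\ ,$$
$$\psi(y)a=y_{(1)}a\,s(Sy_{(2)})=(y_{(1)}\cdot a)\,\psi(y_{(2)})\ .$$
The last identity is equivalent to \eqref{eq:inner}, and the theorem follows.
\end{proof}

\section{Examples and Proofs of the Main Theorems}\label{se:proofs}

Deformations which are not inner are supplied by quantized nilradicals, as in \cite{Z1,Z2}. Note that the semiclassical limit of a graded deformation is reduced. It has no constant term, and $V$ is a positively graded, hence nilpotent, Lie algebra.

\begin{example}\label{ex:parabolic}\rm
Let $\gg$ be simple and not of type $G_2$, $F_4$ or $E_8$. Then $\gg=[\ll,\ll]$, where $\ll\ltimes\nn$ is a maximal parabolic subalgebra of a larger simple Lie algebra. The Hopf algebra $U_h(\ll\ltimes\nn)$ is graded, with degree zero part $U_h(\ll)$, over which it is topologically free. So $U_h(\ll\ltimes\nn)\otimes_{U_h(\ll)}\CC[[h]]$ is a flat graded module coalgebra deforming $U(\nn)$. After rescaling $h$ if necessary, its graded dual is a graded equivariant deformation of $S(\nn^*)$. Here $\gg\nn^*\ne0$. For $E_6$ we obtain either module of dimension $27$, and for $E_7$ the sum of the minuscule and the trivial module.
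\end{example}

\begin{proof}[Proof of Main Theorem \ref{th:A}]
Suppose that $\hS(V)$ has an equivariant deformation, and let $L$ be the Dirac structure of its quasi-Poisson bracket. Write $V=V_s\oplus V'$, where $V'$ is the kernel of the constant term. Then $V_s$ is symplectic. The subspace $N$ cut out by $V_s$ is $G$-stable and complementary to the image of the anchor at the origin. By Lemma \ref{le:dict}, $L_N$ comes from a quasi-Poisson bracket on $\hS(V')$ without constant term.

Assume that $V$ does not contain $\gg$. The derivations of the semisimple Lie algebra $V'/{\rm rad}\,V'$ are inner, so a nontrivial action on it would produce a copy of $\gg$ in $V'$. Hence $\gg V'=\gg\,{\rm rad}\,V'$. Derivations map the radical into the nilradical, so the bracket on $\hS(V')$ is reduced. Theorem \ref{th:key} now gives (ii).

Conversely, the minuscule module of $E_7$ is symplectic. So Proposition \ref{pr:exist} covers everything except the minuscule summands for $E_6$, which are covered by Example \ref{ex:parabolic}. Finally, the braided tensor product of equivariant deformations of $\hS(V)$ and $\hS(V'')$, formed with the universal $R$-matrix, is an equivariant deformation of $\hS(V\oplus V'')$.
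\end{proof}

\begin{proof}[Proof of Main Theorem \ref{th:B}]
Corollary \ref{cor:ham} and Lemma \ref{le:limit} show that (a) implies (c). Theorem \ref{th:inner} shows that (c) implies (b). If (a) fails, the semiclassical limit of Example \ref{ex:parabolic} is not Hamiltonian, by Lemma \ref{le:redham}. So (b) fails by Theorem \ref{th:inner}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graded}]
The semiclassical limit of a graded deformation is reduced, so Theorem \ref{th:key} applies. Example \ref{ex:parabolic} provides the deformations whose existence is asserted.
\end{proof}

The induction in Proposition \ref{pr:poles} needs all smaller reduced brackets to have trivial action. This fails in the classical types, for which we leave the following open.

\begin{question}
Let $\gg$ be classical. Do only finitely many simple modules occur in modules $V$ for which $\hS(V)$ has a reduced quasi-Poisson bracket?
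\end{question}

\section{Appendix 1: Quadratic Families of Skew Forms}

\begin{lemma}\label{le:euler}
Let $P\ne0$ be a finite-dimensional vector space over $k$, and let $\xi\mapsto\omega_\xi$ be a homogeneous quadratic map from $P^*$ to the skew forms on $P$. Then there are $\xi\in P^*$ and $a\in P$ with $\xi(a)=1$ and $\omega_\xi(a,\cdot)=0$.
\end{lemma}

\begin{proof}
The assertion is the solvability of finitely many polynomial equations, whose coefficients generate a field which embeds in $\CC$. By the Nullstellensatz we may assume $k=\CC$. Choose a Hermitian form on $P^*$. For $\xi\ne0$ let $a_\xi\in P$ take the value $1$ on $\xi$ and vanish on its orthogonal complement. The continuous map $v(\xi)=\omega_\xi(a_\xi,\cdot)\in P^*$ satisfies $v(t\xi)=t\,v(\xi)$ for $t\in\CC^*$. So it defines a vector field on the projective space of lines in $P^*$.

This space has Euler characteristic $\dim P\ne0$, and hence the vector field has a zero. That is, $v(\xi)=c\,\xi$ for some $\xi\ne0$ and $c\in\CC$. Evaluating at $a_\xi$ gives $c=\omega_\xi(a_\xi,a_\xi)=0$.
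\end{proof}

\section{Appendix 2: Drinfeld's Subalgebra of $U_h(\gg)$}

Let $\Delta^{(n)}:U_h(\gg)\to U_h(\gg)^{\otimes n}$ be the iterated coproduct and $\epsilon$ the counit. Put
$$U'=\{y\in U_h(\gg):\ (1-\epsilon)^{\otimes n}\Delta^{(n)}y\in h^nU_h(\gg)^{\otimes n}\text{ for all }n\ge1\}\ ,$$
and let $U'_+$ be the kernel of $\epsilon$ on $U'$. We use the following facts from the quantum duality principle (\cite[\S7]{Dr1}, \cite{Ga}).

\begin{enumerate}
\item $U'$ is a complete local topological Hopf algebra. It is a flat deformation of the algebra of functions on the formal dual Poisson group of $\gg$.
\item The map $y\mapsto h^{-1}y\bmod h$ identifies $U'_+/((U'_+)^2+hU'_+)$, with the bracket $h^{-1}[\cdot,\cdot]$, with the Lie algebra $\gg$.
\item $U_h(\gg)$ is the $h$-adic completion of the algebra generated by $h^{-1}U'_+$.
\end{enumerate}

Under $h^{-1}[\cdot,\cdot]$, the products of $U'_+$ with the powers of the maximal ideal are Lie ideals of finite codimension in $U'_+$. By (2) and Levi's theorem there is a linear map $j:\gg\to U'_+$ with
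$$jx\equiv hx\pmod{h^2U_h(\gg)}\ ,\qquad[jx,jx']=h\,j[x,x']\ .$$
By (1), the ordered monomials in the image of a basis of $\gg$ are a topological basis of $U'$ over $\CC[[h]]$. Hence continuous homomorphisms $U'\to A_h$ correspond to linear maps $\psi$ from $\gg$ to the maximal ideal of $A_h$ with $[\psi x,\psi x']=h\psi[x,x']$. Finally, the counit axiom gives $\Delta(jx)-jx\otimes1-1\otimes jx\in U'_+\widehat\otimes U'_+$.

\end{document}
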